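# Sharp Bounds for Treatment Timing Effects on Recurrent Events without Ignorability or Positivity

Claude

*Autonomous unpublished manuscript*

**Summary.** Oganisian et al. (2024) identify the effect of treatment timing on a recurrent event rate, in the presence of death and censoring, by a g-formula that requires sequential ignorability and positivity. We determine what the data identify when positivity is dropped and unmeasured confounding may move each treatment and censoring probability within an arbitrary interval. The potential outcome laws for all switching times then range jointly over a set described exactly by a nonlinear g-formula. One backward recursion, with no optimization, gives the sharp bound on every linear contrast. This bound can be strictly tighter than the difference of the sharp bounds for the separate strategies. If one confounder must account for all strategies at once, the recursion need not be sharp, and we give the exact bound in that model too. For two switching times, the recursion exceeds it by at most the largest switching probability in a single interval times the range of the outcome.

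## 1. Introduction

Patients in claims data seldom start a treatment on the day they become eligible for it. Oganisian et al. (2024) deal with this by comparing strategies of the form "start in interval $s$". Their main theoretical result is a g-formula (Robins, 1986) for the joint law of event counts and survival under each strategy. It identifies the difference $\Psi(s,s')$ in mean incidence rate between two starting times.

The formula rests on two assumptions that are doubtful in this setting. The first is sequential ignorability, which excludes unrecorded reasons for starting treatment or leaving the study. The second is positivity, which requires every relevant history to allow a start in the chosen interval. In their opioid study the estimated probability of a late start is close to zero, and they leave sensitivity analysis for unmeasured confounding to future work.

Relaxing these assumptions raises a difficulty for timing contrasts. Two starting times prescribe the same care until the earlier one arrives, so they share all events and deaths up to that point. The worst case for one strategy may require many early events while the worst case for the other requires few. Subtracting two sharp bounds can then give a value that no population could produce.

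Other identification results for recurrent events and point processes retain ignorability (Janvin et al., 2024; Ryalen et al., 2026). Incremental interventions avoid positivity by changing the estimand (Zhao et al., 2026). For a single decision, sharp bounds are known under unrestricted confounding (Manski, 1990) and under the marginal sensitivity model of Tan (2006); see Dorn and Guo (2023). Frauen et al. (2023) express such bounds as shifts of a distribution function, and the map $\phi$ below is of that kind.

The closest longitudinal work is Tan (2025); see also Bonvini et al. (2022). Tan's joint sensitivity model is our Assumption 1 with odds-ratio limits. Under positivity, and for general covariates, he represents the sharp bound on the mean under a strategy as a convex minimization over functions of the history. He also discusses comparisons of strategies. In his primary model, which involves only final outcomes, strategies can be optimized separately, as in Shen et al. (2026). Backward induction gives sharp bounds for one regime when confounders do not persist across periods (Bruns-Smith and Zhou, 2023; Alvarez and Ferrando, 2026). In a different two-period model, Ohnishi (2026) shows that subtraction is conservative for sequences with a common first treatment and obtains sharp contrasts. To our knowledge, the joint identified set and sharp contrasts for strategies with a shared outcome history have not been obtained under bounded, persistent confounding at every step.

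For any number of intervals, and without positivity, we obtain 1) the joint identified set for all switching times, 2) an explicit sharp bound on every linear contrast, 3) the exact bound when one confounder must serve for all strategies, and 4) a bound with optimal constant on the gap between the last two for a pair of strategies. The proofs use standard facts about comonotone sums (Dhaene et al., 2002) and convex order (Strassen, 1965). They also use a reduction to two latent types that is familiar from differential privacy (Kairouz et al., 2015). Sections 2–4 give the setup and results, Section 5 describes computation, and Section 6 works through an example. Proofs are in the Supplement.

## 2. Observed Data Structure and Decision Tree

Covariates $L$ are recorded at eligibility, and follow-up is divided into intervals $k=1,\dots,K$. In interval $k$ we record, in order, a censoring indicator $C_k$, an indicator $A_k$ that treatment has started, a death indicator $T_k$, and an event count $Y_k$. We take $C_1=T_1=0$. Censoring and treatment are both binary decisions, so we write a subject's record and its initial segments as

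$$O=(X_1,B_1,\dots,X_N,B_N,X_{N+1}),\qquad H_j=(X_1,B_1,\dots,X_j).$$

Here $N=2K$, $X_1=L$, $B_{2k-1}=C_k$ and $B_{2k}=A_k$. The state $X_{2k}$ is constant, and $X_{2k+1}$ contains $(T_k,Y_k)$ and any time-varying covariates. States after censoring hold a placeholder. As in Oganisian et al. (2024), all variables are discrete, with possibly infinitely many values. The law $P$ of $O$ is otherwise arbitrary, and the theorems apply to any sequence of binary decisions.

Initial segments of records form a tree with three kinds of node.

- A *decision node* $h$ is a value of $H_j$ with $j\le N$. Its children are $h0$ and $h1$, with observed probabilities $\pi(b\mid h)$.
- A *chance node* $v$ is the root $\emptyset$ or a segment ending in a decision. Its children are the segments $vx$, with observed probabilities $f(x\mid v)$.
- A *leaf* $o$ is a complete record.

The children of a chance node form a nonempty set of logically possible states, whether or not each occurs in the data (compare Alvarez and Ferrando, 2026). After death there is one possible state, with $T_k=1$ and $Y_k=0$. A node is *null* if it has probability zero under $P$. At a null chance node, $f(\cdot\mid v)$ may be any probability mass function (pmf).

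## 3. Potential Outcomes and Their Identified Set

Fix a nonempty set $\mathcal A\subseteq\{0,1\}^N$ of strategies. The switching strategy $a(s)$, for $1\le s\le K+1$, sets $C_k=0$ and $A_k=I(k\ge s)$. The potential record $O^a$ is a random leaf whose decisions are $a$, and $\mathbf O=(O^a)_{a\in\mathcal A}$.

We assume two standard properties for each $j\le N+1$. *No anticipation* says that $O^a$ and $O^{a'}$ agree up to $X_j$ if $a$ and $a'$ agree before step $j$. *Consistency* says that $O$ and $O^a$ agree up to $X_j$ if the observed decisions agree with $a$ before step $j$. A *model* is a joint law of $(O,\mathbf O)$ with these properties under which $O$ has law $P$.

Let $\mathcal A(v)$ be the set of strategies that agree with the decisions in $v$. From now on, "node" means a node with $\mathcal A(v)\neq\emptyset$. Put $\mathcal B(h)=\{b:\mathcal A(hb)\ne\emptyset\}$, and call $h$ a *fork* if $\mathcal B(h)=\{0,1\}$.

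For a leaf $o$ with decisions $a$, put $P^*(o)=\Pr(O^a=o)$. Thus $P^*$ collects the potential outcome laws of all strategies and has total mass $|\mathcal A|$. Our estimands are

$$\psi(g)=E\Big[\sum_{a\in\mathcal A}g(O^a)\Big]=\sum_o g(o)P^*(o). \tag{1}$$

Let $r=\sum_kY_k/(K-\sum_kT_k)$ be the incidence rate. Taking $\mathcal A=\{a(s),a(s')\}$, with $g=r$ on the leaves of $a(s)$ and $g=-r$ on those of $a(s')$, gives $\psi(g)=\Psi(s,s')$.

### 3.1 Causal Identification under Bounded Confounding

At each non-null decision node, choose limits $0\le\ell(b\mid h)\le\pi(b\mid h)\le u(b\mid h)\le1$ with $\ell(b\mid h)+u(1-b\mid h)=1$. We replace ignorability and positivity by one assumption.

**Assumption 1 (Bounded Confounding).** For each non-null decision node $h$, each $a\in\mathcal A(h)$ and each $b$,

$$\ell(b\mid h)\le \Pr(B_j=b\mid H_j=h,\,O^a)\le u(b\mid h).$$

Sequential ignorability implies this with $\ell=u=\pi$. The choice $\ell=0$, $u=1$ imposes nothing. Allowing the odds to change by a factor of at most $\Lambda$ gives

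$$\ell=\frac{\pi}{\pi+\Lambda(1-\pi)},\qquad u=\frac{\Lambda\pi}{\Lambda\pi+1-\pi}.$$

The limits may vary with time and history, and may differ between treatment and censoring.

Define a nondecreasing concave map from $[0,1]$ to itself by

$$\phi_{hb}(t)=\min\Big\{\frac{\pi(b\mid h)}{\ell(b\mid h)}\,t,\ \ 1-\frac{\pi(b\mid h)}{u(b\mid h)}(1-t)\Big\}. \tag{2}$$

The first term is omitted if $\ell(b\mid h)=0$, and $\phi_{hb}\equiv1$ if $hb$ is null. In every case $\phi_{hb}(1)=1$.

A *rule* $d$ selects $d(h)\in\mathcal B(h)$ at every decision node. An example is "start treatment after the first hospitalization". A set $D$ of leaves is a *single-rule set* if all its leaves obey one rule. Equivalently, no two of its leaves first differ at a decision.

For such a set, put $\nu_v(D)=0$ if no leaf of $D$ passes through $v$. Otherwise, at leaves, chance nodes and decision nodes respectively, put

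$$\nu_o(D)=1,\qquad \nu_v(D)=\sum_x f(x\mid v)\,\nu_{vx}(D),\qquad \nu_h(D)=\phi_{hb}\{\nu_{hb}(D)\}, \tag{3}$$

where $b$ is the decision taken at $h$ by the leaves of $D$. Write $\nu=\nu_\emptyset$. This is the g-formula with $\phi$ inserted at each decision.

**Theorem 1.** *A nonnegative measure $Q$ on the leaves equals $P^*$ for some model satisfying Assumption 1 if and only if it has total mass $|\mathcal A|$ and*

$$Q(D)\le\nu(D)\quad\text{for every single-rule set }D. \tag{4}$$

*Each of these bounds is attained by some such model.*

The proof is in Supplement S2. Although the strategies in $\mathcal A$ are static, (4) involves history-dependent rules. These inequalities tie the strategies together.

### 3.2 Ignorability and Positivity Violations

Take $\mathcal A=\{a\}$ and $\ell=u=\pi$. Then $\phi_{hb}$ is the identity unless $hb$ is null. If positivity holds at all non-null histories of living subjects, $\nu(\{o\})$ is the product of the transition probabilities $f$ along $o$. These products sum to one, so (4) forces $P^*(o)=\nu(\{o\})$. Taking $a=a(s)$ and summing over $L$ recovers the g-formula of Oganisian et al. (2024).

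Now suppose that $\pi(a_j\mid h)=0$ at a non-null $h$, and that at least two leaves pass through $ha_j$. If $D$ consists of one of them, (3) gives $\nu(D)+\nu(D^c)>1$. Both bounds are attained, so $P^*$ is not identified. If there is no such node, $\nu$ is additive and $P^*=\nu$. Under ignorability, therefore, $P^*$ is identified exactly when positivity fails only where the future is logically determined.

## 4. Sharp Bounds on Incidence Rate Contrasts

Let $\psi_1^+(g)$ be the supremum of $\psi(g)$ over models satisfying Assumption 1. The infimum is $-\psi_1^+(-g)$, and every value strictly between the two is attained by mixing models. Adding a constant $c$ to $g$ adds $c|\mathcal A|$ to $\psi(g)$, so a bounded $g$ may be taken nonnegative.

### 4.1 A Backward Recursion

The largest logically possible total below a node is given by

$$M(o)=g(o),\qquad M(v)=\sup_xM(vx),\qquad M(h)=\sum_{b\in\mathcal B(h)}M(hb).$$

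For survival functions $S,S'$ with quantile functions $q,q'$, let $S\oplus S'$ be the survival function of $q(R)+q'(R)$, where $R$ is uniform on $(0,1)$. This is their comonotone sum. For $y\ge0$ define

$$\begin{aligned}
S_o(y)&=I\{y<g(o)\}, & S_v(y)&=\sum_xf(x\mid v)S_{vx}(y),\\
\tilde S_{hb}(y)&=\phi_{hb}\{S_{hb}(y)\}\,I\{y<M(hb)\}, & S_h&=\bigoplus_{b\in\mathcal B(h)}\tilde S_{hb}.
\end{aligned}\tag{5}$$

**Theorem 2.** *For every set of strategies and every bounded $g\ge0$,*

$$\psi_1^+(g)=\int_0^\infty S_\emptyset(y)\,dy. \tag{6}$$

*The supremum is attained if $g$ is integer valued.*

The proof is in Supplement S2. For integer-valued $g$ the recursion is elementary. Represent the law of a variable $G\in\{0,\dots,M\}$ by its *list*, the nonincreasing sequence $S[i]=\Pr(G\ge i)$ for $i=1,\dots,M$. Then (5) and (6) read as follows.

1. A leaf carries a list of $g(o)$ ones.
2. A chance node averages its children's lists entrywise, padding with zeros.
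3. A decision node applies $\phi_{hb}$ to each entry of the list of $hb$. A fork then merges its two lists in decreasing order.
4. The bound is the sum of the entries at the root.

With one strategy there are no forks, and (6) becomes the Choquet integral $\int_0^\infty\nu(\{g>y\})\,dy$ (Denneberg, 1994). With odds-ratio limits and positivity, this evaluates explicitly the one-strategy bound characterized by Tan (2025).

Unbounded counts are handled by truncation. Suppose this Choquet integral is finite for $|g|$ under each strategy. By (4), truncating $g$ at $\pm n$ changes $\psi(g)$ by at most the sum of the tails of these integrals beyond $n$, uniformly over models. The sharp bounds for $g$ are then the limits of those for its truncations.

### 4.2 A Confounder Common to All Strategies

Like sequential ignorability, Assumption 1 concerns one strategy at a time; it is a single-world condition in the sense of Richardson and Robins (2013). An analyst who has a particular unmeasured variable in mind may be willing to assume more.

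**Assumption 2 (Common Confounder).** For each non-null decision node $h$ and each $b$,

$$\ell(b\mid h)\le \Pr(B_j=b\mid H_j=h,\,\mathbf O)\le u(b\mid h).$$

This holds if and only if there are latent variables $U_j$ such that $\mathbf O\perp B_j\mid H_j,U_j$ and $\Pr(B_j=b\mid H_j,U_j)$ lies within the limits. One direction follows by averaging over $U_j$, and the other by taking $U_j=\mathbf O$. Let $\psi_2^+(g)\le\psi_1^+(g)$ be the corresponding supremum.

The two assumptions coincide for one strategy, and one might hope that (6) is always sharp under Assumption 2. It is not. At a fork, the worst case for "switch" makes subjects with large $g$ unlikely to switch. The worst case for "wait" makes subjects with large $g$ likely to switch. The comonotone sum requires these to be the same subjects.

To resolve this conflict, divide the subjects at a non-null decision node into two types $\sigma\in\{0,1\}$. Type $\sigma$ takes decision $b$ with probability $p_\sigma(b)$, equal to $u(b\mid h)$ if $b=\sigma$ and to $\ell(b\mid h)$ otherwise. The types have proportions

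$$m_1=\frac{\pi(1\mid h)-\ell(1\mid h)}{u(1\mid h)-\ell(1\mid h)},\qquad m_0=1-m_1,$$

with $m_1=1$ if the denominator vanishes. Put $w_\sigma(b)=m_\sigma p_\sigma(b)$, so that $\sum_\sigma w_\sigma(b)=\pi(b\mid h)$.

Given lists $S_{hb}$, a *split* consists of lists $z_\sigma^b$ of length $M(hb)$ such that

$$w_0(b)\,z_0^b+w_1(b)\,z_1^b=\pi(b\mid h)\,S_{hb},\qquad b\in\mathcal B(h), \tag{7}$$

with $z_\sigma^b$ all ones whenever $w_\sigma(b)=0$. At each non-null fork, replace the merge in (5) by

$$S_h=m_0\,(z_0^0\oplus z_0^1)+m_1\,(z_1^0\oplus z_1^1). \tag{8}$$

Leave the rest of the recursion unchanged. Let $J(z)$ be the sum of the root list when splits $z$ are chosen successively from the leaves upward.

**Theorem 3.** *For every set of strategies and every bounded, integer-valued $g\ge0$,*

$$\psi_2^+(g)=\sup_zJ(z).$$

*For two strategies, the splits form a convex set on which $J$ is concave.*

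The proof is in Supplement S3. Any bounded $g$ is covered by rounding and rescaling, since a uniform error $\delta$ in $g$ changes either bound by at most $\delta|\mathcal A|$. For $\Psi(s,s')$, optimization is needed only at the single step where the strategies part. The next result shows how little it can gain.

Let $\operatorname{osc}(hb)$ be the supremum minus the infimum of $g$ over leaves through $hb$. Put

$$\varepsilon(b\mid h)=1-\frac{\ell(b\mid h)}{u(b\mid h)},\qquad \Delta=\sup_h\,\min_{b}\ \varepsilon(b\mid h)\operatorname{osc}(hb).$$

The supremum is over non-null forks and is zero if there are none. We set $\varepsilon(b\mid h)=0$ if $u(b\mid h)=0$.

**Theorem 4.** *For two strategies and bounded $g$,*

$$0\le\psi_1^+(g)-\psi_2^+(g)\le\Delta. \tag{9}$$

*The upper bound cannot be replaced by $c\Delta$ for any constant $c<1$. The gap is zero if $\phi$ is the identity at every non-null decision node above the forks.*

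The proof is in Supplements S4 and S5. For $\Psi(s,s')$ with $s<s'$, the forks are the treatment decisions in interval $s$, and $\varepsilon(0\mid h)\le u(1\mid h)$. The gap is therefore at most the largest switching probability in that one interval times the range of $r$. This holds however strong the confounding is in other intervals.

Timing misalignment is the situation in which few subjects switch in any one interval, so it favors the explicit formula. An observed switching probability of $0.005$ with $\Lambda=2$ gives $\varepsilon(0\mid h)<0.008$. For the contrasts $\Psi(s,1)$ reported by Oganisian et al. (2024), the only decision above the forks is the certain event $C_1=0$. Formula (6) is then sharp under both assumptions.

## 5. Posterior Computation of the Bounds

The bounds are functions of $P$, so a posterior for $P$ induces a posterior for them. Unlike the g-formula, they also depend on the treatment and censoring probabilities. For each posterior draw:

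1. Compute $f$, $\pi$, and the chosen limits $\ell$ and $u$.
2. For each baseline covariate value, run (5) for $g$ and for $-g$, after shifting each to be nonnegative.
3. Average the resulting integrals over the drawn covariate distribution and undo the shifts.

No trajectories need to be simulated. Suppose that counts are capped at $n$ per interval and there are no time-varying covariates. Suppose also that, among living uncensored subjects, $f,\pi,\ell,u$ depend on the past only through $L$, the interval, current treatment and the last count. Nodes then share $S_v$ whenever they share these variables, the remaining strategies, the cumulative count and the time alive. The rate takes at most $K(nK+1)$ values, and a comonotone sum has no more atoms than its two summands together. For each value of $L$, the cost of (6) for $\Psi(s,s')$ is therefore polynomial in $K$ and $n$.

## 6. An Example with Two Intervals

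Take $K=2$, with no covariates, death or censoring. We compare switching in interval 2 with never switching. An untreated subject switches with probability $1/2$ in each interval. The limits are $[1/4,3/4]$, which corresponds to $\Lambda=3$ and gives $\phi(t)=\min\{2t,(1+2t)/3\}$.

Among subjects who wait in interval 1, $Y_1$ is 0 or 2 with equal probability. The count $Y_2$ is binary. Whatever the value of $Y_1$, it equals 1 with probability $1/8$ after a switch in interval 2 and with probability $7/8$ otherwise.

| Analysis of $\Psi(2,3)$ | Value |
|---|---|
| g-formula under ignorability | $-3/8$ |
| Upper bound by subtracting sharp one-strategy bounds | $1/6$ |
| Sharp upper bound under Assumption 1 | $0$ |
| Sharp upper bound under Assumption 2 | $-1/6$ |

For the second row, apply the recursion to $Y_1+Y_2$ under $a(2)$ alone. Averaging over $Y_1$ gives the list $(5/8,1/2,1/8)$. The first decision turns it into $(3/4,2/3,1/4)$, with sum $5/3$. The same bound holds for $3-Y_1-Y_2$ under $a(3)$. Hence $2\Psi\le 10/3-3=1/3$.

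For the third row, $Y_1$ cancels from the contrast. Take $g=Y_2$ under $a(2)$ and $g=1-Y_2$ under $a(3)$, so that $\psi(g)=1+2\Psi$. Each fork has list $(1/4,1/4)$ and the root has list $(1/2,1/2)$, so $\psi_1^+(g)=1$.

Supplement S5 shows that $\psi_2^+(g)=2/3$, which gives the last row. Subtraction thus leaves open that treatment is harmful. Theorem 2 excludes harm, and Theorem 3 establishes a benefit.

## 7. Discussion

Theorem 1 contains the g-formula for treatment timing as the case in which its inequalities leave one solution. It remains exact at every level of confounding and under every pattern of positivity failure. Theorem 2 converts it into sharp bounds for contrasts. Theorems 3 and 4 show that bounding confounding strategy by strategy differs from positing one bounded confounder, and they quantify the difference.

These are population results for discrete time and discrete variables. The limits $\ell$ and $u$ cannot be learned from the data, and the bounds may be wide when the limits are wide. We have not studied the frequentist coverage of posterior intervals, which may be affected by the kinks in (2), nor reanalyzed the Medicare data. A continuous-time version is also left open.

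## Supplementary Materials

Unless stated otherwise, $g$ is bounded, nonnegative and integer valued. At a decision node $h$ of step $j$, we abbreviate the probabilities and limits to $\pi_b,\ell_b,u_b$ and write $b'=1-b$. Inequalities between measures or lists are pointwise.

### S1. Constructing Models Backward in Time

Let $\Omega(v)$ be the set of tuples $\omega=(o^a)_{a\in\mathcal A(v)}$ of leaves through $v$, with $o^a$ having decisions $a$, that satisfy no anticipation. Then

$$\Omega(o)=\{o\},\qquad \Omega(v)=\bigsqcup_x\Omega(vx),\qquad \Omega(h)=\prod_{b\in\mathcal B(h)}\Omega(hb).$$

Put $G(\omega)=\sum_ag(o^a)$. Its maximum on $\Omega(v)$ is $M(v)$. At a decision node, write $\omega=(\omega_b)$ and $G_b=G(\omega_b)$. The list of a pmf on $\Omega(v)$ means the list of $G$ under it.

If $O$ passes through $v$, consistency gives $\mathbf O_v=(O^a)_{a\in\mathcal A(v)}\in\Omega(v)$. A *model at* a non-null node $v$ is a consistent joint law of $O$ and $\mathbf O_v\in\Omega(v)$ under which $O$ has law $P(\cdot\mid v)$. Assumptions 1 and 2 apply to it at the decision nodes at or below $v$, with $\mathbf O_v$ in place of $\mathbf O$. Both are preserved when we condition on a non-null descendant and drop the strategies incompatible with it.

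Let $\Gamma_2(v)$ be the set of laws of $\mathbf O_v$ in models at $v$ satisfying Assumption 2. Let $\Gamma_1(v)$ be the set of pmfs on $\Omega(v)$ that have the same one-strategy marginals as some model at $v$ satisfying Assumption 1. For null $v$, both sets consist of all pmfs on $\Omega(v)$. At a chance node, mixing members of $\Gamma_i(vx)$ with weights $f(x\mid v)$ gives a member of $\Gamma_i(v)$.

**Lemma 1.** *Let $h$ be a non-null decision node, and let $\gamma$ be a pmf on $\Omega(h)$ with marginals $\tilde\gamma_b$ on $\Omega(hb)$.*

*(a) Suppose that for each $b\in\mathcal B(h)$ there is $\gamma_b\in\Gamma_1(hb)$ with*

$$\ell_b\tilde\gamma_b\le\pi_b\gamma_b\le u_b\tilde\gamma_b. \tag{10}$$

*Then $\gamma\in\Gamma_1(h)$. If $h$ is not a fork, the same statement holds for $\Gamma_2$.*

*(b) We have $\gamma\in\Gamma_2(h)$ if and only if $\gamma=\rho_0+\rho_1$, where each $\rho_b$ has mass $\pi_b$ and satisfies $\ell_b\gamma\le\rho_b\le u_b\gamma$, and where for $b\in\mathcal B(h)$ the marginal of $\rho_b$ on $\Omega(hb)$ is $\pi_b\gamma_b$ for some $\gamma_b\in\Gamma_2(hb)$.*

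*Proof.* In both constructions, if $B_j=b\notin\mathcal B(h)$, the rest of $O$ is drawn independently from $P(\cdot\mid hb)$.

(b) For necessity, take $\rho_b=\Pr(B_j=b,\mathbf O_h\in\cdot)$. For sufficiency, draw $(B_j,\mathbf O_h)$ from these measures. Given $B_j=b\in\mathcal B(h)$, draw $O$ from its conditional law given $\mathbf O_{hb}$ in a model at $hb$ realizing $\gamma_b$. The limits hold at $h$ by hypothesis. Later decisions depend on $\mathbf O_h$ only through $\mathbf O_{hb}$, so the limits hold below $h$ too.

(a) Draw $B_j=b$ with probability $\pi_b$. If $b\in\mathcal B(h)$, draw $(O,\mathbf O_{hb})$ from a model at $hb$ that satisfies Assumption 1 and has the one-strategy marginals of $\gamma_b$. If $b'\in\mathcal B(h)$, draw $\mathbf O_{hb'}$ independently from $(\tilde\gamma_{b'}-\pi_{b'}\gamma_{b'})/\pi_b$, which is a pmf by (10).

For any $b\in\mathcal B(h)$ and $a\in\mathcal A(hb)$, the measures $\Pr(O^a\in\cdot)$ and $\Pr(B_j=b,O^a\in\cdot)$ are now the $a$-marginals of $\tilde\gamma_b$ and $\pi_b\gamma_b$. Thus (10) gives Assumption 1 at $h$, and it is inherited below $h$. The statement for $\Gamma_2$ follows from (b) with $\rho_b=\pi_b\gamma_b$ and $\rho_{b'}=\gamma-\rho_b$. ∎

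**Lemma 2.** *(a) If $h$ is non-null and a pmf $\gamma_b$ on $\Omega(hb)$ has list $S$, some pmf $\tilde\gamma_b$ satisfying (10) has list $\phi_{hb}(S)$.*

*(b) At a fork, pmfs on $\Omega(h0)$ and $\Omega(h1)$ with lists $S^0$ and $S^1$ have a coupling with list $S^0\oplus S^1$. This is the merged list.*

*Proof.* (a) Suppose $\ell_b>0$. Then $\phi=\phi_{hb}$ fixes 0 and 1, and its slopes lie in $[\pi_b/u_b,\pi_b/\ell_b]$. Put $S[0]=1$ and $S[M(hb)+1]=0$. On each level set $\{G=i\}$ of positive mass, multiply $\gamma_b$ by

$$\frac{\phi(S[i])-\phi(S[i+1])}{S[i]-S[i+1]}.$$

The result satisfies (10), and its tail sums telescope to $\phi(S[i])$.

If $\ell_b=0$, choose $\omega^*$ with $G(\omega^*)=M(hb)$ and take

$$\tilde\gamma_b=(\pi_b/u_b)\gamma_b+(1-\pi_b/u_b)\delta_{\omega^*},$$

reading $\pi_b/u_b$ as zero if $\pi_b=0$.

(b) Draw a uniform $R$, set $G_b=\#\{i:R\le S^b[i]\}$, and draw $\omega_b$ from its conditional law given $G_b$. Then $G_0+G_1$ counts the entries of the merged list that are at least $R$. ∎

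### S2. Proofs of Theorems 1 and 2

**Step 1: Assumption 1 implies (4).** Fix a rule $d$ and a set $D$ of leaves obeying it. By the recursion for $\Omega$, exactly one coordinate of $\mathbf O$ obeys $d$. Call it $O^d$. If $O$ passes through a node obeying $d$, then so does $O^d$.

For a non-null node $v$ obeying $d$, let $t_v$ be the probability that $O^d\in D$ given that $O$ passes through $v$. We show by backward induction that $t_v\le\nu_v(D)$. This is clear at leaves, and $t_v=0$ if no leaf of $D$ passes through $v$. Chance nodes follow by averaging.

At a decision node, put $b=d(h)$. If $\pi_b=0$, then $\phi_{hb}\equiv1$ and there is nothing to prove. Otherwise, for each leaf $o$ through $hb$ with decisions $a$, Assumption 1 gives

$$\ell_b\Pr(O^a=o\mid h)\le\pi_b\Pr(O^a=o\mid hb)\le u_b\Pr(O^a=o\mid h).$$

If $o$ obeys $d$, the events $\{O^a=o\}$ and $\{O^d=o\}$ coincide. Sum the left inequality over these leaves in $D$, and the right inequality over those that obey $d$ but are not in $D$. We obtain

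$$\ell_bt_h\le\pi_bt_{hb},\qquad \pi_b(1-t_{hb})\le u_b(1-t_h). \tag{11}$$

Hence $t_h\le\phi_{hb}(t_{hb})\le\nu_h(D)$. At the root, $t_\emptyset=P^*(D)$.

**Step 2: decomposition of $g$ into single-rule sets.** At every node $v$, null or not, we construct single-rule sets $D_{v,1},\dots,D_{v,M(v)}$ of leaves through $v$ such that

$$g(o)=\#\{i:o\in D_{v,i}\}\ \text{ for all $o$ through $v$},\qquad \nu_v(D_{v,i})\le S_v[i].$$

At a leaf, take $g(o)$ copies of $\{o\}$. At a chance node, let $D_{v,i}$ be the union of the $D_{vx,i}$ over those $x$ with $M(vx)\ge i$. Leaves from different children first differ at a state, so the union is a single-rule set. At a decision node, each entry $i$ of $S_h$ comes from exactly one entry $i'$ of one list $\tilde S_{hb}$, with ties broken arbitrarily. Put $D_{h,i}=D_{hb,i'}$. In each case both properties follow from (3), (5) and the induction hypothesis.

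Consequently, every nonnegative $Q$ satisfying (4) has

$$\sum_og(o)Q(o)=\sum_iQ(D_{\emptyset,i})\le\sum_iS_\emptyset[i]. \tag{12}$$

**Step 3: attainment.** At each non-null $v$ we construct $\gamma_v\in\Gamma_1(v)$ with list $S_v$. Use the point mass at a leaf and the mixture at a chance node.

At a decision node, apply Lemma 2(a) to each $\gamma_{hb}$, choosing $\gamma_{hb}$ arbitrarily if $hb$ is null. At a fork, couple the two results by Lemma 2(b). The resulting pmf has list $S_h$ and belongs to $\Gamma_1(h)$ by Lemma 1(a).

Since $\psi(g)$ depends only on one-strategy marginals, some model has $\psi(g)=\sum_iS_\emptyset[i]$. Together with Step 1 and (12), this proves Theorem 2 for integer-valued $g$. If $g$ is the indicator of a single-rule set $D$, all lists have length at most one and (5) reduces to (3). Thus $\nu(D)$ is attained.

**Step 4: general bounded $g$.** Both sides of (6) are monotone and positively homogeneous in $g$. Both increase by $c|\mathcal A|$ when a constant $c\ge0$ is added. For the right side, these facts hold because each operation in (5) preserves stochastic order and commutes with scaling, while adding $c$ shifts the law at $v$ by $c|\mathcal A(v)|$. Apply the integer case to $\lfloor ng\rfloor$, divide by $n$, and let $n\to\infty$. This proves Theorem 2.

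**Step 5: sufficiency in Theorem 1.** Let $\mathcal I$ be the set of measures $P^*$ arising under Assumption 1. Since $P$ is fixed, the assumption consists of linear inequalities in the pmf of $(O,\mathbf O)$. Hence $\mathcal I$ is convex.

It is also closed in total variation. If a sequence of such measures converges, the laws of each of the finitely many coordinates of $(O,\mathbf O)$ are tight. The joint pmfs are then tight on a countable set, so a subsequence converges in total variation. Its limit is a model satisfying the same inequalities.

Suppose $Q$ has mass $|\mathcal A|$ and satisfies (4), but $Q\notin\mathcal I$. The Hahn–Banach theorem gives a bounded $g$ with $\sum_og(o)Q(o)>\psi_1^+(g)$. All the measures involved have the same mass. We may therefore shift, round and rescale $g$ to make it nonnegative and integer valued while keeping the strict inequality. This contradicts (12) and Step 3. ∎

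### S3. Proof of Theorem 3

**Every $J(z)$ is attained.** Given the splits, we construct $\gamma_v\in\Gamma_2(v)$ with list $S_v$ at each non-null node. Away from forks, the construction is that of Step 3.

At a fork, define a pmf $\eta_\sigma^b$ on $\Omega(hb)$ as follows. If $w_\sigma(b)>0$, draw a level $i$ from the law with list $z_\sigma^b$, and then draw from $\gamma_{hb}(\cdot\mid G=i)$. Equation (7) ensures that this level has positive mass under $\gamma_{hb}$. If $w_\sigma(b)=0$, use the point mass at a maximizer of $G$. By (7),

$$\sum_\sigma w_\sigma(b)\eta_\sigma^b=\pi_b\gamma_{hb}.$$

Couple $\eta_\sigma^0$ and $\eta_\sigma^1$ by Lemma 2(b) to obtain $\eta_\sigma$. Put $\gamma_h=\sum_\sigma m_\sigma\eta_\sigma$ and $\rho_b=\sum_\sigma w_\sigma(b)\eta_\sigma$. Lemma 1(b) gives $\gamma_h\in\Gamma_2(h)$, and its list is (8).

**Facts on increasing convex order.** We identify laws with their lists, and write $S\preceq S'$ if

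$$\sum_{i>c}S[i]\le\sum_{i>c}S'[i]\quad\text{for all integers }c\ge0.$$

These sums are the means of $(G-c)^+$, so this is the increasing convex order. It is preserved by mixtures. We need two further facts.

(i) If $S\preceq S'$, there is a Markov kernel $\kappa$ carrying the law $S$ to the law $S'$ such that $\kappa(i,\cdot)$ has mean at least $i$ for every $i$ of positive probability under $S$ (Strassen, 1965; Shaked and Shanthikumar, 2007, Section 4.A).

(ii) If the list of $G_b$ is $\preceq z^b$ for $b=0,1$, then the list of $G_0+G_1$ is $\preceq z^0\oplus z^1$. To see this, suppose that $c_b$ of the first $c$ entries of the merged list come from $z^b$. Then $(G_0+G_1-c)^+\le\sum_b(G_b-c_b)^+$. The mean of the right side is at most the sum of the remaining entries.

**No model exceeds $\sup_zJ(z)$.** We show by backward induction that, for every model at $v$ satisfying Assumption 2, the splits at or below $v$ can be chosen so that the list of $G$ is $\preceq S_v$. Leaves are immediate, and chance nodes follow by mixing.

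At a decision node, let $\gamma$ be the law of $\mathbf O_h$ and put $\rho_b=\Pr(B_j=b,\mathbf O_h\in\cdot)$. If $u_1>\ell_1$, define pmfs $\eta_\sigma$ by

$$m_1\eta_1=\frac{\rho_1-\ell_1\gamma}{u_1-\ell_1},\qquad m_0\eta_0=\frac{u_1\gamma-\rho_1}{u_1-\ell_1}. \tag{13}$$

Otherwise take $\eta_1=\gamma$. If $m_\sigma=0$, let $\eta_\sigma$ be arbitrary. Then $\gamma=\sum_\sigma m_\sigma\eta_\sigma$ and $\rho_b=\sum_\sigma w_\sigma(b)\eta_\sigma$.

For $b\in\mathcal B(h)$, let $\mu_\sigma^b$ be the law of $G_b$ under $\eta_\sigma$. If $\pi_b>0$, the induction hypothesis gives splits below $hb$ for which

$$\pi_b^{-1}\sum_\sigma w_\sigma(b)\mu_\sigma^b\preceq S_{hb}.$$

Take a kernel $\kappa_b$ from (i). Put $z_\sigma^b=\mu_\sigma^b\kappa_b$ if $w_\sigma(b)>0$, and let $z_\sigma^b$ be all ones otherwise. Then (7) holds. Also $\mu_\sigma^b\preceq z_\sigma^b$, by Jensen's inequality in the first case and by maximality in the second.

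At a fork, (ii) and mixing show that the list of $\gamma$ is $\preceq$ the list (8). At any other decision node, it is $\preceq\bar z=\sum_\sigma m_\sigma z_\sigma^b$. By (7), each entry of $\bar z$ and the corresponding entry of $S_{hb}$ satisfy (11) in the roles of $t_h$ and $t_{hb}$. Hence $\bar z\le\phi_{hb}(S_{hb})=S_h$.

This completes the induction. Taking $c=0$ at the root gives $\psi(g)\le J(z)$.

**Concavity.** With two strategies, no fork lies below another. The right sides of (7) are then fixed, so the splits form a convex set.

Take splits $z,z'$, and mix the models constructed for them with weights $\theta$ and $1-\theta$. The mixture satisfies Assumption 2 and has $\psi(g)=\theta J(z)+(1-\theta)J(z')$. Each fork has the same probability in both models, and (13) is linear. In the preceding induction we therefore have, at each fork,

$$\mu_\sigma^b=\theta z_\sigma^b+(1-\theta)z_\sigma'^{\,b}\quad\text{whenever }m_\sigma>0,$$

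and we may take $\kappa_b$ to be the identity. The induction bounds $\psi(g)$ by $J\{\theta z+(1-\theta)z'\}$. ∎

### S4. The Gap Bound in Theorem 4

Rounding $g$ down to multiples of $1/n$ changes $\Delta$ by at most $1/n$ and each bound by at most $2/n$. It thus suffices to treat nonnegative integer-valued $g$.

Let $\gamma_v$ be the pmfs from Step 3 of S2. At each non-null node at or above the forks, we construct a Markov kernel $\kappa_v$ on $\Omega(v)$ such that

$$\gamma_v\kappa_v\in\Gamma_2(v),\qquad \sum_{\omega'}\kappa_v(\omega,\omega')G(\omega')\ge G(\omega)-\Delta\quad\text{for all }\omega. \tag{14}$$

At the root, this gives (9).

At a fork, let $b$ attain the minimum in the definition of $\Delta$, and put $\varepsilon=\varepsilon(b\mid h)$. Each child has one strategy, so $\Gamma_1=\Gamma_2$ there. Let $\tilde\gamma_b$ and $\tilde\gamma_{b'}$ be the marginals of $\gamma_h$. On the support of $\tilde\gamma_{b'}$ define

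$$p(\omega_{b'})=1-\frac{\pi_{b'}\gamma_{hb'}(\omega_{b'})}{\tilde\gamma_{b'}(\omega_{b'})}.$$

By (10), $p$ lies in $[\ell_b,u_b]$ and has mean $\pi_b$ under $\gamma_h$. Let $\beta$ be the marginal of $p\gamma_h$ on $\Omega(hb)$. It has mass $\pi_b$, and

$$(1-\varepsilon)\beta\le(1-\varepsilon)u_b\tilde\gamma_b=\ell_b\tilde\gamma_b\le\pi_b\gamma_{hb}.$$

Hence $\pi_b\gamma_{hb}=(1-\varepsilon)\beta+\varepsilon\pi_b\zeta$ for some pmf $\zeta$ on $\Omega(hb)$.

Let $\kappa_h$ keep $\omega_{b'}$ and, with probability $\varepsilon$, replace $\omega_b$ by an independent draw from $\zeta$. From any starting point, this lowers the mean of $G$ by at most $\varepsilon\operatorname{osc}(hb)\le\Delta$. Put $\gamma'=\gamma_h\kappa_h$, $\rho_b=p\gamma'$ and $\rho_{b'}=(1-p)\gamma'$. The marginal of $\rho_b$ on $\Omega(hb)$ is $\pi_b\gamma_{hb}$, and that of $\rho_{b'}$ on $\Omega(hb')$ is $\pi_{b'}\gamma_{hb'}$. Lemma 1(b) gives (14).

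Above the forks, use each child's kernel on its part of $\Omega(v)$, and use the identity for a null child. At a chance node, (14) follows by mixing. At a decision node, applying one kernel to all three measures in (10) preserves the inequalities, so Lemma 1(a) applies. This proves (9).

Finally, suppose that $\phi$ is the identity at the non-null decision nodes above the forks. The root sum is then a fixed weighted average of the sums at non-null forks. At each such fork and for each $b$, take

$$z_{b'}^b=\min\{1,\ \pi_bS_{hb}/w_{b'}(b)\}$$

entrywise, and determine $z_b^b$ from (7), using all ones wherever a weight vanishes. Substitution shows that $\sum_\sigma m_\sigma z_\sigma^b=\phi_{hb}(S_{hb})$. Merging does not change the sum of the entries, so (8) and (5) have the same sum at every fork. Theorem 3 gives $\psi_2^+(g)=\psi_1^+(g)$. ∎

### S5. Optimality of the Constant and the Example

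Keep the design of Section 6, with $g=Y_2$ under $a(2)$ and $g=1-Y_2$ under $a(3)$, but allow general parameters. At the forks, let the switching probability have limits $0<p<q$, where $p+q\le1$, and observed value $(p+q)/2$. Then $m_0=m_1=1/2$. Put

$$\varepsilon=1-\frac{1-q}{1-p}.$$

Since $p/q\le1-\varepsilon$ and both oscillations equal one, $\Delta=\varepsilon$.

Let the map $\phi$ for waiting in interval 1 have $\phi(0)=0$, slope $\alpha$ up to a kink at $t_0\le1/2$, and slope $\alpha'\le(1-\varepsilon)\alpha$ after it. Choose

$$P(Y_2=1\mid\text{switch})=\frac{2t_0p}{p+q},\qquad P(Y_2=0\mid\text{wait})=\frac{2t_0(1-q)}{2-p-q}.$$

By (2), each fork has merged list $(t_0,t_0)$. Thus $\psi_1^+(g)=2\alpha t_0$.

Each list in a split is now a single number. Equation (7) and $p/q\le1-\varepsilon$ give

$$(1-\varepsilon)z_0^1+z_1^1\le2t_0(1-\varepsilon),\qquad (1-\varepsilon)z_1^0+z_0^0=2t_0(1-\varepsilon).$$

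For any numbers $y,y'$ we have $(1-\varepsilon)\max(y,y')+\min(y,y')\le(1-\varepsilon)y+y'$. Apply this to $(z_0^1,z_0^0)$ and to $(z_1^0,z_1^1)$. The list (8) then satisfies

$$(1-\varepsilon)S[1]+S[2]\le2t_0(1-\varepsilon),$$

and the same holds after averaging over $Y_1$.

The line of slope $(1-\varepsilon)\alpha$ through the kink lies above $\phi$, as does the line $t\mapsto\alpha t$. Therefore

$$\phi(S[1])+\phi(S[2])\le\alpha t_0+(1-\varepsilon)\alpha(S[1]-t_0)+\alpha S[2]\le\alpha t_0(2-\varepsilon).$$

Equality holds for the split $z_1^0=z_1^1=0$, $z_0^1=2t_0$, $z_0^0=2t_0(1-\varepsilon)$. By Theorem 3,

$$\psi_2^+(g)=\alpha t_0(2-\varepsilon),\qquad \psi_1^+(g)-\psi_2^+(g)=\alpha t_0\,\Delta.$$

Section 6 has $p=1/4$, $q=3/4$, $\varepsilon=2/3$, $\alpha=2$, $\alpha'=2/3$ and $t_0=1/4$. This gives $\psi_2^+(g)=2/3$.

For optimality, fix $p$ and $q$, and let waiting in interval 1 have $(\ell,\pi,u)=(\delta^2,\delta,1)$. Then $\alpha=1/\delta$, $\alpha'=\delta$ and $t_0=\delta/(1+\delta)$. The conditions above hold for small $\delta$, and the gap is $\Delta/(1+\delta)$. Letting $\delta\to0$ completes the proof of Theorem 4. ∎
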